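\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\newcommand{\Xvol}{\mathfrak X^\infty_{vol}}
\DeclareMathOperator\Div{div}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\title[An elementary proof of the Turing universality of Euler]{An elementary proof of the Turing universality of the incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardona, Miranda and Peralta-Salas proved that the time dependent Euler equations are Turing complete on a certain compact Riemannian manifold of very high dimension. We give a short proof of their theorem whose only input from computability theory is the existence of a universal Turing machine, and which uses no embedding theorem. The manifold is the $8$-torus, and the metric, the solutions and the open sets that detect halting are given by closed formulas. Two shears perform each step of the machine, and the computation is read from the zero set of one component of the velocity.
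\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A dynamical system is called Turing complete when it can run any algorithm, in the sense that the halting of a Turing machine translates into an explicit orbit visiting an explicit open set. Moore~\cite{Mo} showed that this can happen for smooth systems in low dimension, and asked about fluids. The question gained new interest with Tao's proposal to use computation as a mechanism for blow-up~\cite{T1,TNat}. For steady fluids, where the orbits are particle paths, it was answered by Cardona, Miranda, Peralta-Salas and Presas~\cite{CMPP}; see also~\cite{DGMP}.

Here the dynamical system is the evolution of the velocity field itself. On a compact oriented Riemannian manifold $(M,g)$ without boundary, the velocity $X$ and the pressure $P$ of an ideal fluid obey the Euler equations
\begin{equation}\label{eq:Euler}
\partial_\tau X+\nabla_XX=-\nabla P\,,\qquad \Div X=0\,.
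\end{equation}
We write $\tau$ for time and keep the letter $t$ for tapes. The phase space is the set $\Xvol(M)$ of smooth divergence-free fields with the $C^\infty$ topology. Our purpose is to give an elementary proof of the main theorem of Cardona, Miranda and Peralta-Salas~\cite{CMP}, in the following form. Turing completeness is made precise in Definition~\ref{D:Euler}, and $\TT:=\RR/\ZZ$.

\begin{theorem}\label{T.main}
There is an explicit smooth metric $g$ on $M=\TT^8$ for which the Euler equations are Turing complete. In particular, for an explicit open set $U\subset\Xvol(M)$ and an explicit family of initial data with global smooth solutions, no algorithm decides which of these solutions enter $U$.
\end{theorem}

\begin{remark}
The metric is~\eqref{eq:metric}. The initial datum depends on the machine and its input only through three rational numbers, and the open set depends only on the output that is being tested. The fluid performs one step of a universal machine per unit of time.
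\end{remark}

The proof in~\cite{CMP}, which is the only one we know in the literature, rests on two substantial theorems. One is the simulation of Turing machines by polynomial ODEs, due to Gra\c{c}a, Campagnolo and Buescu~\cite{GCB}. The other is Torres de Lizaur's embedding of polynomial flows on spheres into the Euler equations~\cite{TL}, which builds on Tao's embedding of quadratic ODEs~\cite{T2}. The resulting dimension is estimated in~\cite{CMP} as $\lesssim 10^{35}$. We use neither theorem, nor any earlier Turing complete flow. Our argument consists of three computations.
\begin{enumerate}
\item If a machine keeps a log of its moves, its configurations can be coded by points $p_n\in\RR^3$ that satisfy $p_{n+1}-2p_n+p_{n-1}=f(p_n)$ for an explicit smooth map $f$ (Section~\ref{S:rec}).
\item For any $f$, such a recurrence is a composition of two shears. This gives a divergence-free field $V$ on $\TT^7$ that runs the machine (Section~\ref{S:field}).
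\item For a suitable metric on $\TT^7\times\TT$, the field $V+\theta\,\partial_z$ solves~\eqref{eq:Euler} whenever $\theta$ is transported by $V$. If $\theta\geq0$ has a single zero, the position of that zero is detected by an open condition on the velocity (Section~\ref{S:proof}).
\end{enumerate}

Most of the ingredients are known. Coding tapes by digits, so that instructions become affine maps, is due to Moore~\cite{Mo} and is used in~\cite{T1,CMPP}. The log is the history tape of Landauer and Bennett~\cite{La,Be}. Obtaining invertible dynamics from a second order recurrence is a device attributed to Fredkin (see~\cite{Ma}), and our two shears are those of the standard map~\cite{Ch}. The metric that makes $V$ steady is the usual one for a suspension, and is an instance of the correspondence used by Dyhr, Gonz\'alez-Prieto, Miranda and Peralta-Salas~\cite{DGMP}. Transported velocity components are classical in two-and-a-half-dimensional flows~\cite{MB}, and also underlie~\cite{T2}.

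The work closest in method is a recent series of preprints by OpenAI on the \emph{forced} Navier--Stokes equations in flat three-dimensional domains. There, prefix instructions with a history are realized by incompressible motions, including shears~\cite{O1,O2}, and halting is detected by an advected and diffused vertical velocity~\cite{O3}. In those results the program is carried by an external force, so they do not give Theorem~\ref{T.main}. What we add are two shortcuts. The recurrence in~(1) removes the need to build a reversible machine or to move boxes past each other by a volume-preserving isotopy. The single zero in~(3) removes the need to control any orbit other than the one that computes.

\section{Turing machines and universality}\label{S:TM}

We follow the conventions of~\cite{CMP}. A Turing machine has a finite set of states $Q$, containing $q_0$ and $q_{halt}$, a finite alphabet $\Sigma=\{0,1,\dots,m\}$ with $m\geq1$, and a transition function $\delta:Q\times\Sigma\to Q\times\Sigma\times\{-1,0,1\}$. A tape is a sequence $t\in\Sigma^\ZZ$ in which all but finitely many entries are the blank symbol $0$. If the machine is in state $q$ with tape $t$, and $\delta(q,t_0)=(q',b',\varepsilon)$, then one step consists in passing to the state $q'$, overwriting $t_0$ with $b'$, and moving the symbol in position $i+\varepsilon$ to position $i$ for every $i$.

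The machine starts in the state $q_0$. It halts if it reaches $q_{halt}$, and its tape at that moment is the output. We set $\delta(q_{halt},b)=(q_{halt},b,0)$, so that a run continues forever and is constant after halting. An output \emph{matches} a string $t^*=(t^*_{-k},\dots,t^*_k)$ if it has these symbols in positions $-k,\dots,k$.

\begin{definition}\label{D:field}
A vector field on a compact manifold is Turing complete if one can explicitly assign a point $p$ to each machine $T$ with input $t$, and an open set $O$ to each string $t^*$, in such a way that the orbit of $p$ meets $O$ exactly when $T$ halts on $t$ with an output that matches $t^*$.
\end{definition}

In our construction it will make no difference whether orbits are followed for $\tau\geq0$ or for all $\tau\in\RR$.

To treat all alphabets at once, we write a tape in unary as the infinite word
\[
c(t):=1^{t_0}0\;1^{t_1}0\;1^{t_{-1}}0\;1^{t_2}0\;1^{t_{-2}}0\cdots,
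\]
and we let $c(t^*)$ be the finite word formed in the same way from the $2k+1$ entries of $t^*$. Then $t$ matches $t^*$ if and only if $c(t)$ begins with $c(t^*)$.

We fix a universal machine $T_u$~\cite{Tu}, followed by a routine that rewrites its result in this format. Thus a machine $T$ and an input $t$ can be transcribed into a tape $\langle T,t\rangle$ with the following property:
\begin{itemize}
\item[(U)] $T_u$ halts on $\langle T,t\rangle$ if and only if $T$ halts on $t$. In that case, if $\bar t$ is the output of $T$, the positions $0,1,2,\dots$ of the output of $T_u$ spell $c(\bar t)$.
\end{itemize}
From now on $Q$, $\Sigma$ and $\delta$ are those of $T_u$.

\section{A recurrence in $\RR^3$ that runs the machine}\label{S:rec}

In this section we describe a run by rewriting rules, and then turn the rules into a formula.

We work with triples of words in the alphabet $A:=Q\sqcup\Sigma$, which are concatenated componentwise. A \emph{rule} $u\to v$ is a pair of triples of finite words. It applies to a triple $C$ of infinite words if $C=uD$ for some $D$, and the result is $vD$. For each $a,b\in\Sigma$ and $q\in Q$, with $\delta(q,b)=(q',b',\varepsilon)$, we introduce the rule
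\begin{equation}\label{eq:rules}
(a,\ qb,\ \emptyset)\ \longrightarrow\
\begin{cases}
(b'a,\ q',\ aqb)&\text{if }\varepsilon=1,\\
(a,\ q'b',\ aqb)&\text{if }\varepsilon=0,\\
(\emptyset,\ q'ab',\ aqb)&\text{if }\varepsilon=-1,
\end{cases}
\end{equation}
where $\emptyset$ is the empty word. Exactly one of these rules applies to a triple of the form
\[
(t_{-1}t_{-2}\cdots,\ \ q\,t_0t_1\cdots,\ \ H)\,.
\]
It performs one step of $T_u$ on the first two words, and it writes its own label $aqb$ in front of the log $H$. Given an input tape for $T_u$, let $C_0$ be the corresponding triple with $q=q_0$ and $H=000\cdots$. Let $C_1,C_2,\dots$ be obtained from $C_0$ by applying the rules successively.

Now consider the reversed rules $v\to u$. None applies to $C_0$, whose log contains no state. For $n\geq1$, the first three letters of the log of $C_n$ name the rule that produced it. Hence exactly one reversed rule applies to $C_n$, and the result is $C_{n-1}$. We denote by $\mathcal R$ the finite set consisting of the rules~\eqref{eq:rules} and their reverses.

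Next we pass from words to numbers. Put $B:=6|A|$, and assign to the letters $a\in A$ distinct odd digits $d(a)\in\{1,3,\dots,2|A|-1\}$. For a finite or infinite word $w=w_1w_2\cdots$, and a finite word $u$ of length $|u|$, define
\[
[w]:=\sum_{j}d(w_j)B^{-j}\,,\qquad \ell_u(\xi):=B^{|u|}(\xi-[u])\,.
\]
An infinite word satisfies $0<[w]\leq (2|A|-1)/(B-1)<1/3$. The affine map $\ell_u$ both tests for the prefix $u$ and deletes it:

\begin{lemma}\label{L:prefix}
Let $w$ be an infinite word. If $w=uw'$, then $\ell_u([w])=[w']\in(0,1)$. If $w$ does not begin with $u$, then $\ell_u([w])\notin[-1,2]$.
\end{lemma}

\begin{proof}
Write $w=u'w'$ with $|u'|=|u|$. Then $\ell_u([w])=B^{|u|}([u']-[u])+[w']$. The first summand is an even integer because all digits are odd, and it vanishes only if $u'=u$.
\end{proof}

For triples we apply $[\,\cdot\,]$ and $\ell_u$ componentwise, so that $[C]\in(0,1/3)^3$ and $\ell_u$ is an invertible affine map of $\RR^3$. Take a smooth function $\chi$ on $\RR^3$ that equals $1$ on $[0,1]^3$ and $0$ outside $[-1,2]^3$, and define the smooth map $f:\RR^3\to\RR^3$ by the finite sum
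\begin{equation}\label{eq:f}
f(x):=\sum_{(u\to v)\in\mathcal R}\chi\big(\ell_u(x)\big)\,\big(\ell_v^{-1}(\ell_u(x))-x\big)\,.
\end{equation}
This map does not depend on the input. Finally, we extend the run to negative times by reflection, setting $C_{-1-n}:=C_n$ for $n\geq0$.

\begin{proposition}\label{P:rec}
The points $p_n:=[C_n]$ satisfy $p_{-1}=p_0$ and
\begin{equation}\label{eq:rec}
p_{n+1}-2p_n+p_{n-1}=f(p_n)\qquad\text{for all }n\in\ZZ\,.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:prefix}, the term of $f([C])$ indexed by $u\to v$ is zero if the rule does not apply to $C$, and equals $[vD]-[C]$ if $C=uD$. For $n\geq1$, exactly two elements of $\mathcal R$ apply to $C_n$, with results $C_{n+1}$ and $C_{n-1}$. Therefore
\[
f(p_n)=(p_{n+1}-p_n)+(p_{n-1}-p_n)\,.
\]
For $n=0$ only the first summand appears, which gives the same formula because $p_{-1}=p_0$. The case $n<0$ follows from the symmetry $n\mapsto-1-n$.
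\end{proof}

\section{A Turing complete divergence-free field on $\TT^7$}\label{S:field}

Equation~\eqref{eq:rec} describes a particle that is released from rest at $p_0$ and is kicked by the force $f$ once per unit of time. We realize this motion on $\TT^7$, with a clock $s\in\TT$, a position $x\in\TT^3$ and a momentum $y\in\TT^3$.

Let $\alpha$ and $\lambda$ be smooth $1$-periodic real functions such that
\[
\alpha=0\ \text{ on }[\tfrac12,1]\,,\qquad \int_0^{1/2}\alpha=1\,,\qquad \lambda(\xi)=\xi\ \text{ for }|\xi|\leq\tfrac13\,.
\]
Put $\beta(s):=\alpha(s+\frac12)$. Letting $\lambda$ act on vectors componentwise, we define
\begin{equation}\label{eq:V}
V:=\partial_s+\beta(s)\,\lambda(y)\cdot\partial_x+\alpha(s)\,f(\lambda(x))\cdot\partial_y\,,
\end{equation}
and we denote its flow by $\phi_\tau$.

\begin{theorem}\label{T:field}
The field $V$ preserves the standard volume of $\TT^7$ and is Turing complete.
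\end{theorem}

\begin{proof}
No component of $V$ depends on its own coordinate, so the divergence is zero.

Given $T$ and $t$, let $C_n$ and $p_n$ come from the run of $T_u$ on $\langle T,t\rangle$. Consider the orbit that starts at $(s,x,y)=(0,p_n,p_n-p_{n-1})$. While $s\in[0,\frac12]$, the position stays equal to $p_n=\lambda(p_n)$, and the momentum increases by $f(p_n)$. By~\eqref{eq:rec} it becomes $p_{n+1}-p_n\in(-\frac13,\frac13)^3$. While $s\in[\frac12,1]$, the momentum is constant and the position increases by $p_{n+1}-p_n$. Hence
\[
\phi_1(0,p_n,p_n-p_{n-1})=(0,p_{n+1},p_{n+1}-p_n)\qquad\text{for all }n\in\ZZ\,.
\]
Since $p_{-1}=p_0$, all these points lie on the orbit of
\[
p:=(0,p_0,0)\,,
\]
and along this orbit $s=\tau$ mod $1$ and $x=p_n$ for $\tau\in[n,n+\frac12]$.

Given $t^*$, let $w$ be the finite word $q_{halt}\,c(t^*)$. The interval $J:=\ell_w^{-1}\big((0,1)\big)$ is contained in $(0,1)$, so we may regard it as an arc of $\TT$. Put
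\[
O:=\{(s,x,y)\in\TT^7:\ 0<s<\tfrac12,\ \ x_2\in J\}\,.
\]
By Lemma~\ref{L:prefix}, $\phi_\tau(p)\in O$ if and only if $\tau\in(n,n+\frac12)$ for some $n\in\ZZ$ such that the second word of $C_n$ begins with $w$. If there is such an $n$, there is one with $n\geq0$, because $C_{-1-n}=C_n$. Its existence means that $T_u$ halts and that its output, read from position $0$, begins with $c(t^*)$. By~(U), this holds exactly when $T$ halts on $t$ with an output that matches $t^*$.
\end{proof}

\begin{remark}\label{R:explicit}
No machine has to be run in order to write down $V$, $p$ or $O$. The point $p$ is rational, since the words of $C_0$ are eventually constant, and $O$ is a box with rational endpoints. The affine maps in~\eqref{eq:f} have rational coefficients that are read from the table of $T_u$. For the auxiliary functions, let $\sigma$ be the smooth step that equals $0$ on $(-\infty,0]$, $1$ on $[1,\infty)$, and $(1+e^{1/\xi-1/(1-\xi)})^{-1}$ in between. One can take $\chi(x)=\prod_{i=1}^3\sigma(1+x_i)\sigma(2-x_i)$ and, on the period $[0,1]$, $\alpha(s)=2\sigma'(2s)$ and $\lambda(\xi)=\xi-\sigma(3\xi-1)$.
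\end{remark}

\section{Proof of the main theorem}\label{S:proof}

The following is the notion of Turing completeness introduced in~\cite{CMP}. We include the additional requirement, also adopted in the construction there, that the datum be independent of $t^*$ and the open set be independent of $T$ and $t$.

\begin{definition}\label{D:Euler}
The Euler equations on $(M,g)$ are Turing complete if one can explicitly assign a field $X_0\in\Xvol(M)$ to each machine $T$ with input $t$, and an open set $U\subset\Xvol(M)$ to each string $t^*$, with two properties. The solution with datum $X_0$ is smooth for all time, and it enters $U$ exactly when $T$ halts on $t$ with an output that matches $t^*$.
\end{definition}

Let $M:=\TT^7\times\TT$, with last coordinate $z$, and endow it with the metric
\begin{equation}\label{eq:metric}
g:=ds^2+\big|dx-\beta(s)\lambda(y)\,ds\big|^2+\big|dy-\alpha(s)f(\lambda(x))\,ds\big|^2+dz^2\,.
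\end{equation}
We regard $V$, and functions on $\TT^7$, as objects on $M$ that do not depend on $z$.

\begin{lemma}\label{L:Euler}
For every $h\in C^\infty(\TT^7)$, the field
\[
X_\tau:=V+(h\circ\phi_{-\tau})\,\partial_z\,,\qquad\tau\in\RR\,,
\]
is a smooth solution of~\eqref{eq:Euler} on $(M,g)$ with $P=0$.
\end{lemma}

\begin{proof}
The eight $1$-forms that are squared in~\eqref{eq:metric} have the standard volume form as their wedge product. So $g$ is a Riemannian metric with the standard volume, and $\Div X_\tau=0$.

All of these forms vanish on $V$ except $ds$, and $ds(V)=1$. Thus $V$ has unit length and is locally the gradient of $s$, which gives $\nabla_VV=\frac12\nabla|V|^2=0$. Since $g$ is a product metric on $\TT^7\times\TT$, the field $\partial_z$ is parallel, and $\nabla_{\partial_z}V=\nabla_V\partial_z+[\partial_z,V]=0$. Writing $\theta:=h\circ\phi_{-\tau}$, we conclude that
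\begin{equation}\label{eq:split}
\partial_\tau X+\nabla_XX=\nabla_VV+(\partial_\tau\theta+V\theta)\,\partial_z=0\,.\qedhere
\end{equation}
\end{proof}

As usual, there is no other smooth solution with the same datum. Indeed, the difference $E$ between another solution and $X$ satisfies $\frac{d}{d\tau}\int_M|E|^2=-2\int_M g(\nabla_EX,E)$, so it vanishes by Gronwall's inequality.

\begin{proof}[Proof of Theorem~\ref{T.main}]
Given $T$, $t$ and $t^*$, let $p$ and $O$ be as in the proof of Theorem~\ref{T:field}. The trigonometric polynomial
\[
h(\zeta):=\sum_{i=1}^7\sin^2\big(\pi(\zeta-p)_i\big)\,,\qquad\zeta\in\TT^7\,,
\]
vanishes at $p$ and is positive elsewhere. We set
\[
X_0:=V+h\,\partial_z\,,\qquad
U:=\big\{Y\in\Xvol(M):\ dz(Y)>0\ \text{ on }(\TT^7\setminus O)\times\TT\big\}\,.
\]
The field $X_0$ depends only on $(T,t)$, and the set $U$ only on $t^*$. Both are explicit by Remark~\ref{R:explicit}. Since $(\TT^7\setminus O)\times\TT$ is compact, $U$ is open in the $C^0$ topology, and hence in the $C^\infty$ topology.

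By Lemma~\ref{L:Euler}, the solution $X_\tau$ with datum $X_0$ is smooth for all time. Its component $dz(X_\tau)=h\circ\phi_{-\tau}$ vanishes on the circle $\{\phi_\tau(p)\}\times\TT$ and is positive elsewhere. Therefore
\[
X_\tau\in U\quad\Longleftrightarrow\quad\phi_\tau(p)\in O\,.
\]
By Theorem~\ref{T:field}, this happens for some $\tau$ exactly when $T$ halts on $t$ with an output that matches $t^*$. So the Euler equations on $(M,g)$ are Turing complete.

For the last assertion, take $w=q_{halt}$ in the definition of $O$. The same argument gives one fixed open set $U$ that $X_\tau$ enters if and only if $T$ halts on $t$, and the halting problem is undecidable~\cite{Tu}.
\end{proof}

\section{Final remarks}\label{S:final}

The dimension can be lowered to four if one gives up a self-contained proof. The main theorem of~\cite{CMPP} provides a metric on $\mathbb S^3$ and a steady Euler flow $V$ with the property in Definition~\ref{D:field}, except that the point $p$ also depends on $t^*$. For the product metric on $\mathbb S^3\times\TT$, the first equality in~\eqref{eq:split} shows that $V+(h\circ\phi_{-\tau})\partial_z$ solves~\eqref{eq:Euler} with the pressure of $V$. Taking $h(\zeta)=|\zeta-p|^2$ on $\mathbb S^3\subset\RR^4$ and defining $U$ as above, we find that the Euler equations on $\mathbb S^3\times\TT$ are Turing complete, now with a datum that depends on $t^*$, as the definition in~\cite{CMP} allows.

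The method of~\cite{CMP} also has two by-products that are not part of its main theorem and that we do not recover. The solutions constructed there lie on a finite dimensional invariant sphere, and the analyticity of the flow on that sphere gives a counterexample to a conjecture of Moore on analytic maps. Our construction uses cutoff functions, so the field $V$ and the metric $g$ are smooth but not analytic.

\end{document}
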